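\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\numberwithin{lemma}{section}
\numberwithin{claim}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{A short proof of the asymptotic stability of gKdV solitons\\ for general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized Korteweg-de Vries equation
\[
\partial_t u+\partial_x(\partial_x^2u+f(u))=0
\]
for a general nonlinearity $f$ of class $C^3$. Martel and Merle showed that a solution which stays close in $H^1$ to a soliton, stable or not, converges to the family of solitons on a moving half-line. Their proof constructs a limiting solution and classifies it by a Liouville theorem.

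We give a short direct proof of the full statement, based on one Lyapunov functional. The new point is to regularize the dual variable by the resolvent of the linearized operator. This commutes exactly with the linearized flow, so the dual Virial identity holds in the energy space without any regularization error. The same functional gives the Liouville theorem and the integrability in time of the local energy of the perturbation.
\end{abstract}

\section{Introduction}

This paper deals with the generalized Korteweg-de Vries (gKdV) equations
\begin{equation}\label{kdv}
\partial_t u+\partial_x(\partial_x^2u+f(u))=0,\quad x\in\R,
\end{equation}
where $f$ is of class $C^3$ and, for some integer $p\geq2$ and some $a>0$,
\begin{equation}\label{hypf}
f(s)=as^p+o(s^p)\quad\text{as } s\to0.
\end{equation}
Let $F$ be the primitive of $f$ vanishing at $0$.

By an $H^1$ solution we mean one given by the local Cauchy theory of Kenig, Ponce and Vega (\cite{KPV}, Theorem 2.1, whose proof applies to any $f\in C^3$ with $f'(0)=0$; see \cite{MM}, Remark 3). From this theory we only use that $u$ solves \eqref{kdv} in the sense of distributions and that, on each compact time interval,
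\begin{equation}\label{class}
u\in C_tH^1_x,\qquad u\in L^2_xL^\infty_t,\qquad \partial_x^2u\in L^\infty_xL^2_t.
\end{equation}

The solitons are the traveling waves $Q_c(x-x_0-ct)$, where $Q_c$ is the even positive solution of
\begin{equation}\label{ell}
Q_c''+f(Q_c)=cQ_c,\quad Q_c\in H^1(\R).
\end{equation}
As in \cite{MM}, $c_*(f)\in(0,+\infty]$ is the supremum of the $\bar c>0$ such that \eqref{ell} has a positive solution for every $c\in(0,\bar c)$.

Our purpose is to give a simple proof of the following result. Its first two parts are the main theorem of Martel and Merle \cite{MM}.

\begin{theorem}[Asymptotic stability]\label{TH1}
Let $f\in C^3$ satisfy \eqref{hypf} and let $0<c_0<c_*(f)$. There are $\alpha_0,K>0$ with the following property. For any $H^1$ solution $u$ of \eqref{kdv} on $[0,+\infty)$ such that
\begin{equation}\label{close}
\alpha:=\sup_{t}\,\inf_{r\in\R}\|u(t,\cdot+r)-Q_{c_0}\|_{H^1}\leq\alpha_0,
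\end{equation}
there are $C^1$ functions $c(t)\in(0,c_*(f))$ and $\rho(t)\in\R$ for which the statements below hold.
\begin{enumerate}
\item Convergence in the energy space. As $t\to+\infty$,
\begin{equation}\label{conv}
\|u(t)-Q_{c(t)}(\cdot-\rho(t))\|_{H^1(x>\frac{c_0}{10}t)}\to0.
\end{equation}
\item Limit of the speed. Suppose that, for some $\sigma_0>0$, the map $c\mapsto\int Q_c^2$ is constant on no nontrivial subinterval of $[c_0-\sigma_0,c_0+\sigma_0]$. If $\alpha_0$ is small enough, depending also on $\sigma_0$, then $c(t)$ has a limit $c_+\in(0,c_*(f))$ as $t\to+\infty$.
\item Integral estimate. The function $\eta(t,x)=u(t,x+\rho(t))-Q_{c(t)}(x)$ satisfies
\begin{equation}\label{integ}
\int_0^{+\infty}\!\!\int\frac{\eta_x^2+\eta^2}{1+x^2}\,dx\,dt\leq K\alpha^2.
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{MM}, asymptotic stability is deduced from the next theorem. We do not need it, but our method proves it in a few lines.

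\begin{theorem}[Liouville property]\label{TH2}
Let $f$ and $c_0$ be as above. There is $\alpha_0>0$ such that the following holds. Let $u$ be an $H^1$ solution of \eqref{kdv} for $t\in\R$. Suppose that, for some function $y(t)$, some $C,\sigma>0$ and all $t,x$,
\[
\|u(t,\cdot+y(t))-Q_{c_0}\|_{H^1}\leq\alpha_0,\qquad |u(t,x+y(t))|\leq Ce^{-\sigma|x|}.
\]
Then $u$ is a soliton.
\end{theorem}

The asymptotic stability of gKdV solitons was first obtained by Pego and Weinstein \cite{PW}, in exponentially weighted spaces. In the energy space, Martel and Merle treated $f(u)=u^p$, $p=2,3,4$, first through a Liouville theorem \cite{MM01} and then by a direct Virial estimate \cite{MM05}, which relies on the explicit form of the soliton. The dual problem, due to Martel \cite{Ma}, allowed them to reach general nonlinearities in \cite{MM}. However, the dual variable contains two derivatives of the solution. For this reason it is used in \cite{MM} only on a limiting solution, whose construction, decay and regularity make up a large part of the proof. This indirect method does not give \eqref{integ}. For general $f$, such an estimate was left open in \cite{MMref}, even with an exponential weight. For pure powers $1<p<5$, Cuccagna and Maeda \cite{CM} proved an estimate of this type by means of Jost functions and Kato smoothing.

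For other equations, there are direct proofs which combine a Virial estimate on the perturbation with a second one on a transformed variable. This scheme is due to Kowalczyk, Martel and Mu\~noz \cite{KMM}. The recent works closest to ours are those of Holmer and Malik \cite{HM} on the Gross-Pitaevskii equation and of Alegr\'ia and Maul\'en \cite{AM} on kinks of defocusing gKdV equations. These three papers recover the lost derivatives with $(1-\gamma\partial_x^2)^{-1}$, $\gamma$ small, as did Kenig and Martel \cite{KM}. This operator does not commute with the linearized flow, and the commutators have to be absorbed by quantitative weighted coercivity estimates.

We follow the same scheme with another regularization. Let $\LL=-\partial_x^2+c_0-f'(Q_{c_0})$, so that the linearized equation is $\eta_t=\partial_x\LL\eta$ and the dual equation is $v_t=\LL v_x$. For a fixed large number $\Lambda$, we set
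\[
T=\LL\,(\Lambda-\partial_x\LL)^{-1}.
\]
Like $\LL$, the operator $T$ maps solutions of the first equation exactly to solutions of the second. But it gains one derivative where $\LL$ loses two. Since there is no commutator to absorb, we only need to know the sign and the kernel of the dual quadratic form. With $\mu=-Q_{c_0}'/Q_{c_0}$ and suitable constants $A$ and $M$, we show that
\[
\mathcal V=\int\eta^2\,A\arctan\frac xA+M\int\mu\,\bigg[T\bigg(\frac{\eta}{\sqrt{1+x^2/A^2}}\bigg)\bigg]^2
\]
decreases at a rate which controls the local $H^1$ norm of $\eta$. Both theorems follow quickly. The proof involves no limiting solution, no continuity property of the flow and no spatial decay estimate on solutions. The only spectral information on $\LL$ is its kernel.

\medskip

\noindent\emph{Remark 1.}\quad Smoothing by the resolvent of the generator is classical in semigroup theory. To our knowledge, its use in the dual Virial argument is new. The other ingredients are known, and we reprove all of them. The weight $\mu$, the argument for $\mu'>0$ and the identity of Lemma \ref{LEvir} come from \cite{Ma} and \cite{MM}. The identities of Appendix A go back to Kato \cite{Ka}. Their use for localized Virial and monotonicity estimates follows \cite{MM05} and \cite{MMref}. The perturbation is also localized before being transformed in \cite{HM}.

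\medskip

\noindent\emph{Remark 2.}\quad Our constants are not explicit, since Lemma \ref{LEcoer} uses Rellich's theorem. We do not discuss the extension to multi-solitons sketched in Section 5 of \cite{MM}.

\medskip

Section 2 contains elementary facts on solitons and the decomposition of $u$. In Section 3, we construct the Lyapunov functional and prove Theorem \ref{TH2}. Theorem \ref{TH1} is proved in Section 4.

\section{Preliminary results}

We write $Q=Q_{c_0}$ and $\jx=(1+x^2)^{1/2}$. The $L^2$ scalar product, extended by duality, is denoted by $\langle\cdot,\cdot\rangle$. Constants $K$ depend only on $f$ and $c_0$, and any further dependence is shown by a subscript. By \eqref{hypf}, for $s$ in a bounded set, $|f'(s)|\leq K|s|$, $|f(s)|\leq Ks^2$ and $|F(s)|\leq K|s|^3$.

\subsection{The stationary equation}

\begin{claim}\label{CLmu}
For $0<c<c_*(f)$, the positive solution of \eqref{ell} is unique up to translation and can be taken even. The function $\mu=-Q'/Q$ is bounded, as are $\mu'$ and $\mu''$, and
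\begin{equation}\label{mu}
\mu'>0,\qquad (c_0-f'(Q))\mu-\mu''=\mu^3-3\mu\mu'.
\end{equation}
\end{claim}

\noindent\emph{Proof.} Let $G(s)=2F(s)/s^2$, so that $G'(s)=2(sf(s)-2F(s))/s^3$. By \eqref{hypf}, $G(0^+)=0$ and $G'(s)>0$ for small $s>0$. Multiplying \eqref{ell} by $Q_c'$ and integrating, we get
\begin{equation}\label{first}
(Q_c')^2=cQ_c^2-2F(Q_c)=Q_c^2\,(c-G(Q_c)).
\end{equation}
By ODE uniqueness, $Q_c$ is symmetric about each of its critical points. As it is not periodic, it has only one, its maximum, which we place at $0$. By \eqref{first}, $s_c=Q_c(0)$ is then the smallest positive root of $G(s)=c$. This proves uniqueness. Since $Q_c$ is not constant, $0>Q_c''(0)=-\frac12s_c^2G'(s_c)$. Hence $G'(s_c)>0$ for all $c\in(0,c_*(f))$.

If $G'$ had a first zero $s$ in $(0,s_{c_0}]$, we would have $s=s_c$ for $c=G(s)\in(0,c_0]$, a contradiction. Thus $G'(Q)>0$ on $\R$. Now
\[
\mu^2=c_0-G(Q),\qquad \mu'=\mu^2-\frac{Q''}Q=\frac{f(Q)}Q-G(Q)=\frac12QG'(Q),
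\]
so $\mu$ and $\mu'$ are bounded and $\mu'>0$. Differentiating $Q'=-\mu Q$ twice gives $Q'''=(3\mu\mu'-\mu''-\mu^3)Q$, while \eqref{ell} gives $Q'''=-(c_0-f'(Q))\mu Q$. This proves the identity in \eqref{mu}, which shows that $\mu''$ is bounded.

\subsection{The linearized operator}

Let $\LL_c=-\partial_x^2+c-f'(Q_c)$ and $\LL=\LL_{c_0}$. Note that $\LL_cQ_c'=0$.

\begin{claim}\label{CLL}
The kernel of $\LL$ in $H^1$ is $\R Q'$. For $c$ near $c_0$, the map $c\mapsto Q_c\in H^2$ is $C^1$, the even function $S_c=\partial_cQ_c$ satisfies $\LL_cS_c=-Q_c$, and
\begin{equation}\label{decay}
|\partial_x^kQ_c|+|\partial_x^kS_c|\leq Ke^{-\frac{\sqrt{c_0}}2|x|},\quad 0\leq k\leq4.
\end{equation}
\end{claim}

\noindent\emph{Proof.} The Wronskian of $Q'$ and of an element of the kernel is constant and integrable, hence zero. This gives the kernel. Since $Q'$ is odd and $\LL$ is a compact perturbation of $c_0-\partial_x^2$, the map $\LL:H^2_{\rm even}\to L^2_{\rm even}$ is invertible. The implicit function theorem provides a $C^1$ curve of even solutions of \eqref{ell} through $Q$. They are positive at $0$, and they cannot vanish, because by \eqref{first} a zero would be a double zero. So they are the $Q_c$, and differentiating \eqref{ell} in $c$ gives $\LL_cS_c=-Q_c$.

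Outside a fixed interval, $c-f(Q_c)/Q_c$ and $c-f'(Q_c)$ are at least $c_0/2$. There, the maximum principle bounds first $Q_c$, and then $|S_c|$, by $Ke^{-\sqrt{c_0}|x|/2}$. The two equations then give the bounds on the derivatives.

\medskip

We set $S=S_{c_0}$.

\subsection{Decomposition of the solution}

From now on, $u$ is an $H^1$ solution on $[0,+\infty)$ or on $\R$ which satisfies \eqref{close}, with $\alpha_0$ small.

\begin{lemma}[Modulation]\label{LEmod}
There are $C^1$ functions $c(t)$, $\rho(t)$ such that $\eta(t,x)=u(t,x+\rho(t))-Q_{c(t)}(x)$ belongs to $C_tH^1\cap C^1_tH^{-2}$ and satisfies
\begin{gather}
\langle\eta,Q'\rangle=\langle\eta,S\rangle=0,\qquad \|\eta\|_{H^1}+|c-c_0|\leq K\alpha,\label{orth}\\
\eta_t=\partial_x\big(-\eta_{xx}+\rho'\eta-f(Q_c+\eta)+f(Q_c)\big)+(\rho'-c)Q_c'-c'S_c,\label{eqeta}\\
|c'|+|\rho'-c|\leq KN,\qquad\text{where}\quad N(t)=\Big(\int\frac{\eta_x^2+\eta^2}{1+x^2}\Big)^{\frac12}.\label{param}
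\end{gather}
In particular $|\rho'-c_0|\leq K\alpha$. Moreover,
\begin{equation}\label{eqg}
\eta_t=\partial_x\big(-\eta_{xx}+\rho'\eta-f(\eta)\big)+g,\qquad\text{with}\quad\|\jx^3g\|_{L^2}\leq KN.
\end{equation}
\end{lemma}

\noindent\emph{Proof.} At $u=Q$, $\rho=0$, $c=c_0$, the Jacobian matrix of $(\langle\eta,Q'\rangle,\langle\eta,S\rangle)$ with respect to $(\rho,c)$ is ${\rm diag}(\|Q'\|_{L^2}^2,-\|S\|_{L^2}^2)$, by parity. The implicit function theorem and translation invariance give unique parameters satisfying \eqref{orth}. They are $C^1$ in time because $u\in C^1_tH^{-2}$ and $Q',S\in H^2$. Equation \eqref{eqeta} follows from \eqref{kdv} and \eqref{ell}.

Take the scalar products of \eqref{eqeta} with $Q'$ and with $S$, and move all derivatives onto these functions. By \eqref{orth}, parity and \eqref{decay},
\[
|(\rho'-c)\langle Q_c',Q'\rangle|+|c'\langle S_c,S\rangle|\leq KN,
\]
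which gives \eqref{param}. Finally,
\[
g=-\big(f'(Q_c+\eta)-f'(Q_c)\big)Q_c'-\big(f'(Q_c+\eta)-f'(\eta)\big)\eta_x+(\rho'-c)Q_c'-c'S_c.
\]
Thus $|g|\leq Ke^{-\sqrt{c_0}|x|/2}(|\eta|+|\eta_x|+N)$, and \eqref{eqg} follows.

\section{Virial estimates and rigidity}

\subsection{The linear dual problem}

\begin{lemma}[Definition of the dual variable]\label{LET}
Fix $\Lambda>0$ large. Then $\Lambda-\partial_x\LL$ is an isomorphism from $H^1$ to $H^{-2}$, and $T=\LL(\Lambda-\partial_x\LL)^{-1}$ has the following properties.
\begin{enumerate}
\item Gain of one derivative. $T$ is bounded from $H^{-2}$ to $H^{-1}$ and from $H^1$ to $H^2$.
\item Exact relations. For all $\xi\in H^1$,
\begin{equation}\label{Talg}
T\partial_x\LL\xi=\LL\partial_xT\xi,\qquad\langle T\xi,Q'\rangle=0,\qquad TQ'=0,\qquad TS=-\Lambda^{-1}Q.
\end{equation}
\item Nondegeneracy. If $\xi\in H^1$ and $T\xi\in\R Q$, then $\xi\in{\rm span}(Q',S)$.
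\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} The operator $P=\Lambda+\partial_x^3-c_0\partial_x$ has symbol $\Lambda-i(k^3+c_0k)$. It is therefore an isomorphism from $H^1$ to $H^{-2}$, and the norm of $P^{-1}\partial_x$ on $H^1$ is at most $\sup_k|k|/\max(\Lambda,|k|^3)=\Lambda^{-2/3}$. We have
\[
(\Lambda-\partial_x\LL)z=P\big(z+P^{-1}\partial_x(f'(Q)z)\big),
\]
and multiplication by $f'(Q)$ is bounded on $H^1$. For $\Lambda$ large, a Neumann series gives the inverse $R:H^{-2}\to H^1$. Hence $T=\LL R$ is bounded from $H^{-2}$ to $H^{-1}$.

Let $\xi\in H^1$, $z=R\xi$ and $v=T\xi=\LL z$. By the definition of $z$,
\begin{equation}\label{vx}
v_x=\Lambda z-\xi.
\end{equation}
Thus $\|v\|_{H^2}\leq K(\|v\|_{H^{-1}}+\|v_x\|_{H^1})\leq K\|\xi\|_{H^1}$.

Next, $R\partial_x\LL\xi=\Lambda R\xi-\xi=v_x$, and applying $\LL$ gives the first relation in \eqref{Talg}. The second holds because $\LL Q'=0$. For the last two, apply $T$ to $(\Lambda-\partial_x\LL)Q'=\Lambda Q'$ and to $(\Lambda-\partial_x\LL)S=\Lambda S+Q'$.

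Finally, if $v=\kappa Q$, then $\LL(z+\kappa S)=0$, so $z\in{\rm span}(Q',S)$. By \eqref{vx}, the same is true of $\xi=\Lambda z-\kappa Q'$.

\begin{lemma}[Virial identity, \cite{Ma}, \cite{MM}]\label{LEvir}
For all $v\in H^2$,
\[
2\langle\LL v_x,\mu v\rangle=-D(v),\qquad\text{where}\quad D(v)=3\int\mu'\,(v_x+\mu v)^2\geq0.
\]
\end{lemma}

\noindent\emph{Proof.} We integrate by parts and use \eqref{mu}:
\begin{align*}
\langle\LL v_x,\mu v\rangle&=\int v_{xx}(\mu v)_x+\int(c_0-f'(Q))\mu vv_x
=-\frac32\int\mu'v_x^2+\int\big((c_0-f'(Q))\mu-\mu''\big)vv_x\\
&=-\frac32\int\mu'v_x^2-3\int\mu\mu'vv_x+\int\mu^3vv_x
=-\frac32\int\mu'\,(v_x^2+2\mu vv_x+\mu^2v^2).
\end{align*}

\begin{lemma}[Control of a local norm]\label{LEcoer}
For each $\delta>0$ there is $K_\delta>0$ such that, for all $\xi\in H^1$,
\[
\|\jx^{-1}\xi\|_{L^2}^2\leq\delta\|\xi\|_{H^1}^2+K_\delta\big(D(T\xi)+\langle\xi,Q'\rangle^2+\langle\xi,S\rangle^2\big).
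\]
\end{lemma}

\noindent\emph{Proof.} We argue as for Ehrling's lemma. If the estimate fails, there is a sequence $\xi_n$ with $\|\jx^{-1}\xi_n\|_{L^2}=1$ and $\|\xi_n\|_{H^1}^2\leq1/\delta$, along which the last three terms tend to $0$. A subsequence converges weakly in $H^1$ to some $\xi$, and $\|\jx^{-1}\xi\|_{L^2}=1$ by Rellich's theorem. Moreover, $\xi$ is orthogonal to $Q'$ and $S$, and $D(T\xi)=0$ by weak lower semicontinuity. Since $\mu'>0$, the function $v=T\xi$ satisfies $0=v_x+\mu v=Q\,(v/Q)_x$, that is, $v\in\R Q$. By Lemma \ref{LET}, $\xi\in{\rm span}(Q',S)$. Hence $\xi=0$, a contradiction.

\subsection{The Lyapunov functional}

For $A\geq1$, let
\[
\zeta(x)=\big(1+x^2/A^2\big)^{-\frac12},\qquad\phi(x)=A\arctan(x/A).
\]
Then
\begin{equation}\label{weights}
\phi'=\zeta^2,\qquad|\phi|\leq|x|,\qquad\jx^{-1}\leq\zeta\leq A\jx^{-1},\qquad|\zeta'|+|\zeta''|+|\zeta'''|\leq\frac KA\zeta.
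\end{equation}
With $\eta$ as in Lemma \ref{LEmod}, we set
\[
\xi=\zeta\eta,\qquad v=T\xi.
\]
By \eqref{weights}, $\|\xi\|_{H^1}^2$ is equivalent to $\int(\eta_x^2+\eta^2)\zeta^2$, uniformly in $A$. In particular, $N\leq K\|\xi\|_{H^1}\leq K_AN$.

\begin{proposition}[Lyapunov functional]\label{PR}
There is $M>0$ such that, for $A$ large enough and $\alpha_0$ small enough, the function
\[
\mathcal V(t)=\int\eta^2\phi+M\int v^2\mu
\]
satisfies, for all $t$,
\begin{equation}\label{lyap}
\mathcal V'\leq-\frac1KN^2,\qquad|\mathcal V|\leq K_A\big(\|\eta\|_{L^2}^2+N^2\big).
\end{equation}
\end{proposition}

\noindent\emph{Proof of Proposition \ref{PR}.} The bound on $|\mathcal V|$ holds because $\phi$, $\mu$ and $T$ are bounded. Below, $\varepsilon$ denotes various numbers, independent of $u$ and $t$, which tend to $0$ as $A\to+\infty$ and $\alpha_0\to0$.

\medskip

\emph{Step 1.} Equation of $\xi$. We claim that
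\begin{equation}\label{eqxi}
\xi_t=\partial_x\LL\xi+(\rho'-c)Q'-c'S+h,\qquad\text{with}\quad\|h\|_{H^{-2}}\leq\varepsilon\|\xi\|_{H^1}.
\end{equation}
Let $E=(\rho'-c_0)\eta-\big(f(Q_c+\eta)-f(Q_c)-f'(Q)\eta\big)$, so that $|E|\leq K\alpha|\eta|$. By \eqref{eqeta},
\[
h=\big[\zeta\partial_x\LL\eta-\partial_x\LL(\zeta\eta)+\zeta E_x\big]+(\rho'-c)(\zeta Q_c'-Q')-c'(\zeta S_c-S).
\]
By \eqref{param} and Claim \ref{CLL}, the last two terms have $L^2$ norm at most $\varepsilon\|\xi\|_{H^1}$. The scalar product of the bracket with a test function $\theta$ is
\[
\int\eta\,\big(3\zeta'\theta''+3\zeta''\theta'+\zeta'''\theta-(c_0-f'(Q))\zeta'\theta\big)-\int E\,(\zeta\theta)'.
\]
By \eqref{weights}, this is bounded by $K(A^{-1}+\alpha)\|\xi\|_{L^2}\|\theta\|_{H^2}$, which proves \eqref{eqxi}.

\medskip

\emph{Step 2.} Virial estimate on $v$. By Lemma \ref{LET}, $v\in C_tH^2\cap C^1_tH^{-1}$, and applying $T$ to \eqref{eqxi} gives
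\[
v_t=\LL v_x+\Lambda^{-1}c'\,Q+Th.
\]
We take the scalar product with $2\mu v\in H^1$. Since $\langle Q,\mu v\rangle=-\langle Q',v\rangle=0$, Lemma \ref{LEvir} and \eqref{eqxi} yield
\begin{equation}\label{vir2}
\frac d{dt}\int v^2\mu=-D(v)+2\langle Th,\mu v\rangle\leq-D(v)+\varepsilon\|\xi\|_{H^1}^2.
\end{equation}

\medskip

\emph{Step 3.} Virial estimate on $\eta$ and conclusion. We use the mass inequality \eqref{mono1} of Appendix A with $\psi=\phi$. By \eqref{eqg} and \eqref{weights}, its source term satisfies
\[
\Big|\int g\eta\phi\Big|\leq\|\jx^3g\|_{L^2}\|\jx^{-2}\eta\|_{L^2}\leq K\|\xi\|_{H^1}\|\jx^{-1}\xi\|_{L^2}.
\]
Hence there are $\lambda,K_1>0$, independent of $A$ and $\alpha_0$, such that
\[
\frac d{dt}\int\eta^2\phi\leq-3\lambda\|\xi\|_{H^1}^2+K_1\|\jx^{-1}\xi\|_{L^2}^2.
\]
Since $|\xi-\eta|\leq A^{-1}|x\xi|$, the orthogonality conditions \eqref{orth} give $|\langle\xi,Q'\rangle|+|\langle\xi,S\rangle|\leq KA^{-1}\|\xi\|_{L^2}$. We apply Lemma \ref{LEcoer} with $\delta=\lambda/K_1$ and set $M=K_1K_\delta$, which is also independent of $A$ and $\alpha_0$. We obtain
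\[
\frac d{dt}\int\eta^2\phi\leq-(2\lambda-\varepsilon)\|\xi\|_{H^1}^2+MD(v).
\]
Adding $M$ times \eqref{vir2}, we find $\mathcal V'\leq-\lambda\|\xi\|_{H^1}^2$ for $A$ large and $\alpha_0$ small. This proves the proposition.

\medskip

The value of $A$ is now fixed, and constants may depend on it.

\subsection{Liouville property - Proof of Theorem \ref{TH2}}

Both $u(t,\cdot+y(t))$ and $u(t,\cdot+\rho(t))$ are close to $Q$, so $y-\rho$ is bounded. Therefore $\eta$ decays exponentially in $x$, uniformly in $t$. By \eqref{lyap}, $\mathcal V$ is bounded and $\int_\R N^2dt<+\infty$, so $N\to0$ along two sequences $t_n^\pm\to\pm\infty$. By the uniform decay, $\|\eta(t_n^\pm)\|_{L^2}\to0$, and thus $\mathcal V(t_n^\pm)\to0$. Integrating \eqref{lyap} over $[t_n^-,t_n^+]$ and letting $n\to+\infty$, we get $N\equiv0$. Hence $\eta\equiv0$, and \eqref{param} gives $c'=0$ and $\rho'=c$.

\section{Asymptotic stability - Proof of Theorem \ref{TH1}}

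Let $c$, $\rho$, $\eta$ be given by Lemma \ref{LEmod}. Integrating \eqref{lyap}, we obtain
\[
\int_0^{+\infty}N^2dt\leq K\sup_t|\mathcal V|\leq K\alpha^2,
\]
which is \eqref{integ}.

\medskip

\emph{Step 1.} Convergence in $H^1(x>\frac{c_0}{10}t)$. Let $\beta=c_0/20$ and $e=\eta_x^2+\eta^2-2F(\eta)$. Since $\|\eta\|_{L^\infty}\leq K\alpha$, the density $e$ lies between $\frac12(\eta_x^2+\eta^2)$ and $2(\eta_x^2+\eta^2)$. For a $C^1$ function $r(t)$ with $\rho'-r'\geq\beta$, consider the bounded positive weight
\[
\psi(t,x)=\frac{\pi A}2+\phi(x+r(t)).
\]
The energy inequality \eqref{mono2} of Appendix A and the bound on $g$ in \eqref{eqg} give
\begin{equation}\label{mono}
\frac d{dt}\int e\,\psi\leq-2\int\eta_{xx}^2\psi_x+\Theta(t),\qquad\Theta=KN\big(N+\|\zeta\eta_{xx}\|_{L^2}\big),
\end{equation}
where $\Theta$ does not depend on $r$.

First take $r=0$. Then $\psi_x=\zeta^2$, and the right-hand side is at most $-\|\zeta\eta_{xx}\|_{L^2}^2+KN^2$. It follows that $\int_0^{+\infty}\|\zeta\eta_{xx}\|_{L^2}^2dt<+\infty$, and so $\Theta\in L^1(0,+\infty)$.

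Now let $0\leq t_0<t_1$ and take $r(t)=\rho(t)-\beta t-\beta t_1$. Then $\psi(t_1,x)\geq1$ when $x+\rho(t_1)>\frac{c_0}{10}t_1$. Integrating \eqref{mono} over $[t_0,t_1]$, we find
\[
\int_{x+\rho(t_1)>\frac{c_0}{10}t_1}e(t_1)\leq\int e(t_0)\psi(t_0)+\int_{t_0}^{+\infty}\Theta.
\]
For fixed $t_0$, we have $\psi(t_0,x)\to0$ for each $x$ as $t_1\to+\infty$. By dominated convergence, the first term on the right tends to $0$. Letting then $t_0\to+\infty$, we obtain \eqref{conv}.

\medskip

\emph{Step 2.} Convergence of $c(t)$. From \eqref{eqeta} and $\LL_cQ_c'=0$,
\[
\frac d{dt}\int\Big(\frac12Q_c^2+Q_c\eta\Big)=c'\int S_c\eta-(\rho'-c)\int Q_c'\eta+\int Q_c'\big(f(Q_c+\eta)-f(Q_c)-f'(Q_c)\eta\big).
\]
By \eqref{decay} and \eqref{param}, the right-hand side is bounded in absolute value by $KN^2$, so it is integrable in time. Moreover, $\int Q_c\eta\to0$ by \eqref{conv} and \eqref{decay}, because $\rho(t)-\frac{c_0}{10}t\to+\infty$. Therefore $\int Q_{c(t)}^2$ has a limit as $t\to+\infty$.

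For $\alpha_0$ small, $c(t)$ stays in $[c_0-\sigma_0,c_0+\sigma_0]$ and in a compact subset of $(0,c_*(f))$. As $c$ is continuous, its limit points at $+\infty$ form an interval, on which $c\mapsto\int Q_c^2$ is constant. Under the assumption of part 2, this interval is a single point $c_+$. The proof of Theorem \ref{TH1} is complete.

\appendix

\section{Monotonicity formulas}

This appendix relies only on \eqref{class}, Lemma \ref{LEmod} and \eqref{weights}. As above, $\beta=c_0/20$ and $e=\eta_x^2+\eta^2-2F(\eta)$.

\begin{lemma}\label{LEmono}
Let $\psi(t,x)=m+\phi(x+r(t))$, where $m\in\R$ and $r$ is a $C^1$ function with $\rho'-r'\geq\beta$ (for instance $r=0$). The functions $\int\eta^2\psi$ and $\int e\,\psi$ are locally absolutely continuous in time. For $A$ large and $\alpha_0$ small, independently of $m$ and $r$,
\begin{align}
\frac d{dt}\int\eta^2\psi&\leq-\int\Big(3\eta_x^2+\frac\beta2\eta^2\Big)\psi_x+2\int g\eta\psi,\label{mono1}\\
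\frac d{dt}\int e\,\psi&\leq-2\int\eta_{xx}^2\psi_x+2\int g\,\big(\eta\psi-f(\eta)\psi-(\eta_x\psi)_x\big).\label{mono2}
\end{align}
\end{lemma}

\noindent\emph{Proof of Lemma \ref{LEmono}.} Let $b=\rho'-r'\geq\beta$. Using \eqref{eqg} and integrating by parts, we obtain Kato's identities with a source term:
\begin{align*}
\frac d{dt}\int\eta^2\psi&=-\int\big(3\eta_x^2+b\eta^2-2\eta f(\eta)+2F(\eta)\big)\psi_x+\int\eta^2\psi_{xxx}+2\int g\eta\psi,\\
\frac d{dt}\int\big(\eta_x^2-2F(\eta)\big)\psi&=-\int\Big((\eta_{xx}+f(\eta))^2+2\eta_{xx}^2+b\big(\eta_x^2-2F(\eta)\big)-2f'(\eta)\eta_x^2\Big)\psi_x\\
&\quad+\int\eta_x^2\psi_{xxx}-2\int g\,\big(f(\eta)\psi+(\eta_x\psi)_x\big).
\end{align*}
We have $\psi_x>0$, $|\psi_{xxx}|\leq KA^{-1}\psi_x$, $|\eta f(\eta)|+|F(\eta)|\leq K\alpha\eta^2$ and $|f'(\eta)|\leq K\alpha$. Hence the first identity gives \eqref{mono1}. In the sum of the two identities, the term $-b\int e\,\psi_x\leq-\frac\beta2\int(\eta_x^2+\eta^2)\psi_x$ absorbs the small terms, and \eqref{mono2} follows.

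It remains to justify the identities, integrated over a compact time interval, for $H^1$ solutions. Let $j_n$ be a sequence of mollifiers in $x$. The identities hold for $\eta_n=j_n*\eta$, which solves the equation in \eqref{eqg} with source
\[
g_n=j_n*\big(g-\partial_xf(\eta)\big)+\partial_xf(\eta_n).
\]
We have $\eta_n\to\eta$ in $C_tH^1$ and $g_n\to g$ in $C_tL^2$. This is enough for all the terms that do not contain $\eta_{xx}$.

For the other terms, we return to the original space variable $x+\rho(t)$, in which $\eta$ satisfies \eqref{class}. Since $\eta$ is continuous, $\eta_n\to\eta$ in $L^2_xL^\infty_t$, and so $f'(\eta_n)\to f'(\eta)$ in the same space. By H\"older's inequality, $\partial_xf(\eta_n)\to\partial_xf(\eta)$ in $L^1_xL^2_t$. As $g\in L^1_xL^2_t$ by \eqref{eqg}, we get $g_n\to g$ in $L^1_xL^2_t$. Finally, $\partial_x^2\eta_n$ is bounded in $L^\infty_xL^2_t$ and converges to $\eta_{xx}$ in $L^2_{\rm loc}$, while $\psi$ is bounded and $\psi_x\in L^1_xL^\infty_t$. These terms therefore pass to the limit as well.

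\end{document}
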